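\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ea}{\mathsf{E}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\DSN}{\textsc{Planar $\cD$-SN}}

\title{Directed Steiner Network Problems on Planar Graphs:\\ a Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \textsc{Directed Steiner Network} consists of a digraph and a demand graph on $k$ of its vertices. One seeks a smallest subgraph that has a directed path for each demand. Galby, Kisfaludi-Bak, Marx and Sharma classified the planar problem for all classes of demand graphs closed under transitive equivalence and identification of vertices. Under the Exponential-Time Hypothesis, the optimal running time is one of $2^{O(k)}n^{O(1)}$, $f(k)n^{O(\sqrt k)}$ and $f(k)n^{O(k)}$, and finitely many families of patterns determine which.

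We give a short proof of this classification. The main observation is that, after some harmless contractions, Euler's formula forces a minimal acyclic solution to look exactly like the directed square grid away from $O(k)$ defects. The hard patterns are then obtained from monotone maps into the boundary of a grid, and a single gadget serves all the reductions. Our list has 85 hard families in place of 8104. It is equivalent to the original list once a few optional edges are added to the latter, and we show that an addition is necessary.
\end{abstract}

\section{Introduction}

Many network design problems ask for a cheapest subgraph that keeps prescribed terminals connected. In \textsc{Directed Steiner Network} (DSN) we are given a digraph $G$ on $n$ vertices, a set $T$ of $k$ terminals, and a demand graph $D$ on $T$. A \emph{solution} is a subgraph with a $u\to v$ path for each edge $uv$ of $D$, and the number of its edges is to be minimized. Out-stars as demand graphs give \textsc{Directed Steiner Tree}, and directed cycles give \textsc{Strongly Connected Steiner Subgraph} (SCSS).

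\paragraph{Planar graphs.}
Three different behaviors occur when $G$ is planar. The lower bounds here and below assume the Exponential-Time Hypothesis (ETH), and $f$ denotes a computable function.
\begin{enumerate}
\item \textsc{Directed Steiner Tree} takes time $2^{O(k)}n^{O(1)}$, while even undirected, unweighted planar \textsc{Steiner Tree} has no $2^{o(k)}n^{O(1)}$ algorithm~\cite{MPP}.
\item Planar SCSS takes time $f(k)n^{O(\sqrt k)}$ and has no $f(k)n^{o(\sqrt k)}$ algorithm~\cite{CFHM}.
\item Planar DSN takes time $f(k)n^{O(k)}$~\cite{EKPS} and has no $f(k)n^{o(k)}$ algorithm~\cite{CFHM}.
\end{enumerate}

\paragraph{Dichotomy for general graphs.}
Two digraphs are \emph{transitively equivalent} if their transitive closures agree. Call a class $\cD$ of digraphs \emph{closed} if it is closed under transitive equivalence and under identifying vertices; loops and repeated edges are discarded. We write \textsc{$\cD$-SN} for DSN with $D\in\cD$.

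A \emph{pure out-diamond} is a $K_{2,t}$ directed away from its side of size two. Adding a vertex with edges to these two vertices gives a \emph{flawed out-diamond}. Reversing all edges gives the two kinds of \emph{in-diamonds}. Let $\cA_1,\dots,\cA_4$ be these four classes, and let $\cA_5$ be the class of directed cycles.

\begin{theorem}[Feldmann and Marx~\cite{FM}]\label{thm:fpt}
If a closed class $\cD$ contains none of $\cA_1,\dots,\cA_5$, then \textsc{$\cD$-SN} can be solved in time $2^{O(k)}n^{O(1)}$.
\end{theorem}

They also proved that the problem is W[1]-hard for all other closed classes.

\paragraph{The trichotomy for planar graphs.}
The subject of this paper is the following theorem of Galby, Kisfaludi-Bak, Marx and Sharma~\cite{GKMS,GKMSconf}. We state it with a shorter list $\cC_1,\dots,\cC_{85}$ of hard classes, which is defined next.

\begin{theorem}\label{thm:main}
Let $\cD$ be a closed class whose members have unboundedly many edges.
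\begin{enumerate}
\item \textbf{FPT.} If $\cD$ contains no $\cA_i$, then \DSN
\begin{itemize}
\item[(i)] has a $2^{O(k)}n^{O(1)}$ algorithm, and
\item[(ii)] has no $2^{o(k)}n^{O(1)}$ algorithm unless the ETH fails.
\end{itemize}
\item \textbf{Subexponential.} If $\cD$ contains some $\cA_i$ and no $\cC_i$, then \DSN
\begin{itemize}
\item[(iii)] has an $f(k)n^{O(\sqrt k)}$ algorithm, and
\item[(iv)] has no $f(k)n^{o(\sqrt k)}$ algorithm unless the ETH fails.
\end{itemize}
\item \textbf{Hard.} If $\cD$ contains some $\cC_i$, then \DSN
\begin{itemize}
\item[(v)] has an $f(k)n^{O(k)}$ algorithm, and
\item[(vi)] has no $f(k)n^{o(k)}$ algorithm unless the ETH fails.
\end{itemize}
\end{enumerate}
\end{theorem}

\paragraph{Hard classes.}
The first four classes are those of~\cite{GKMS}.

\begin{definition}
A \emph{$t$-hard-biclique-pattern} has disjoint sets $A,B$ of size $t$ and all edges from $A$ to $B$. It may also have a \emph{source} with edges to all of $A$, and a \emph{sink} with edges from all of $B$. The four types give the classes $\cC_1,\dots,\cC_4$.
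\end{definition}

Order $\{0,\dots,t+1\}^2$ coordinatewise, and let $F_t$ be the set of its boundary points. It consists of four \emph{corners} and four \emph{sides}
\[
W=\{0\}\times[t],\qquad X=\{t+1\}\times[t],\qquad Y=[t]\times\{0\},\qquad Z=[t]\times\{t+1\}.
\]
For a side $S$, let $S^-$ and $S^+$ be the corners at its lower and upper end, and put $\bar S=S\cup\{S^-,S^+\}$. The \emph{rungs} are the edges $(0,j)\to(t+1,j)$ and $(i,0)\to(i,t+1)$ for $0\le i,j\le t+1$.

\begin{definition}\label{def:frame}
A \emph{$t$-hard-frame-pattern} has vertex set $F_t$ and contains all rungs. In addition, each side $S$ receives either the increasing path through $\bar S$, or any selection from the following two stars: all edges from $S^-$ to $S$, and all edges from $S$ to $S^+$. At least one of $W,X$ and at least one of $Y,Z$ must receive the path. The $9\cdot 9$ types give the classes $\cC_5,\dots,\cC_{85}$.
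\end{definition}

In place of frames, \cite{GKMS} uses 8100 classes of \emph{hard-matching-patterns}. These may have a source, a sink and two special vertices $r_{WZ},r_{YX}$, but no edges among these four vertices. Section~\ref{sec:lists} shows that once such edges are allowed, the two lists give exactly the same theorem. It also shows that, without them, statement (iii) would refute the ETH. The other five statements hold verbatim for the list of~\cite{GKMS}. All comparisons refer to the 2022 preprint. We recall that the conference version~\cite{GKMSconf} allows additional edges of this kind; we have not checked its text, and claim no priority for the amendment.

\subsection{Overview of the proof}

We use no lemma of~\cite{GKMS}. The results that we cite predate that paper and are used there too.

\subsubsection*{Statements (i) and (v)}
These are Theorem~\ref{thm:fpt} and the algorithm of Eiben et al.~\cite{EKPS}.

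\subsubsection*{Statement (ii)}
By Lemma~\ref{lem:star}, $\cD$ contains all out-stars or all in-stars. Replacing each undirected edge by two opposite edges reduces planar \textsc{Steiner Tree} to either case, so the bound of~\cite{MPP} applies.

\subsubsection*{Statement (iii)}
An edge of a solution is \emph{essential} for a demand if every path serving that demand uses it. A solution is \emph{minimal} if each of its edges is essential for some demand and no non-terminal is isolated. As in~\cite{GKMS}, we pass through \emph{tough pairs} (Section~\ref{sec:tough}) and prove two theorems.

\begin{theorem}[Structure Theorem]\label{thm:structure}
For every $t$ there is a $c$ with the following property. Let $D$ be an acyclic demand graph on $k$ terminals without a $t$-tough-pair, and let $H$ be a planar acyclic minimal solution for $D$. Then the vertices of $H$ that are terminals or have degree at least $3$ have total degree at most $ck$.
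\end{theorem}

\begin{theorem}[Cleaning Theorem]\label{thm:cleaning}
If a closed class $\cD$ has, for every $t$, an acyclic member with a $t$-tough-pair, then $\cC_i\subseteq\cD$ for some $i\in[85]$.
\end{theorem}

Section~\ref{sec:algo} deduces that optimum solutions have treewidth $O(\sqrt k)$. The next result then gives~(iii).

\begin{theorem}[Feldmann and Marx~\cite{FM}]\label{thm:dp}
If the optimum solutions of a DSN instance have treewidth at most $w$, then the instance can be solved in time $f(k,w)n^{O(w)}$.
\end{theorem}

\subsubsection*{Statements (iv) and (vi)}
For cycles, (iv) is the lower bound for planar SCSS~\cite{CFHM}. Diamonds are treated in Section~\ref{sec:diamonds}, and the classes $\cC_i$ in Section~\ref{sec:hard}.

\subsection{What is new and what is borrowed}

The original proof of the Structure Theorem builds a skeleton of distant paths, refines it with Sperner's lemma, and extracts a grid-like system of paths by case analysis. We replace all of this by counting. After contractions every non-terminal has degree at least 4 and every face has length at least 4. Euler's formula leaves only $O(k)$ slack, so a large solution contains a patch of the square grid with no further incident edges. In such a patch, a path that needs the first edge of a row cannot turn, and the tough pair follows at once.

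In the cleaning, one Ramsey argument on triples replaces the original analysis of bicliques by contraction and induction. A description by coordinates replaces the fourteen identification rules. For diamonds, one gadget with three groups of ports replaces the three gadgets of~\cite{GKMS}.

The following ideas are due to~\cite{GKMS}: the overall plan, tough pairs and their ordered version, the reduction to acyclic solutions, the box argument in Lemma~\ref{lem:toframe}, and the layouts of the three reductions. Our gadget adapts the planar DSN gadget of Chitnis et al.~\cite{CFHM}. The contractions are the usual butterfly contractions~\cite{JRST}. Equation~\eqref{eq:index} is the combinatorial index formula (see~\cite{Glass}). Lemma~\ref{lem:extend} is a variant of the standard extension property of lattices (see~\cite{BB}).

\section{Tough pairs}\label{sec:tough}

We regard an acyclic digraph $D$ as a poset, with $u\le v$ if there is a $u\to v$ path. A pair $u<v$ has \emph{tail} $u$ and \emph{head} $v$. It is a \emph{cover}, written $u\lessdot v$, if nothing lies strictly between $u$ and $v$. Equal elements count as comparable. The digraph $D$ is transitively equivalent both to the digraph of its covers and to the digraph of all its pairs $u<v$.

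For a map $\varphi$ on $V(D)$, the \emph{image} $\varphi(D)$ arises from the transitive closure of $D$ by identifying vertices with equal values. A closed class contains all images of its members.

\begin{definition}
A \emph{$t$-tough-pair} consists of two sets $E_1,E_2$ of $t$ covers each, with $4t$ distinct endpoints, such that
\begin{enumerate}
\item no head in $E_1\cup E_2$ is below a tail in $E_1\cup E_2$, and
\item the tails of $E_1$ are incomparable with the tails of $E_2$, and likewise for the heads.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{$n$-ladder} is a sequence of pairs $u_1<v_1,\dots,u_n<v_n$, not necessarily covers, with $v_i\not\le u_j$ for all $i,j$ and $u_j\not\le v_i$ for $i<j$. Two $n$-ladders that satisfy condition~2 above form an \emph{ordered $n$-tough-pair}.
\end{definition}

In a ladder, $u_i\le u_j$ and $v_i\le v_j$ each imply $u_i\le v_j$, and hence $i\le j$. In an ordered tough pair, no head of one ladder is below a tail of the other, as this would make two tails comparable. So an ordered $n$-tough-pair $(w_j<x_j)_j$, $(y_i<z_i)_i$ has $4n$ distinct elements, and the following map into $F_n$ is monotone:
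\begin{equation}\label{eq:pos}
w_j\mapsto(0,j),\qquad x_j\mapsto(n+1,j),\qquad y_i\mapsto(i,0),\qquad z_i\mapsto(i,n+1).
\end{equation}

\section{The structure theorem}

We first derive statement (iii) from Theorems~\ref{thm:structure} and~\ref{thm:cleaning}, and then prove Theorem~\ref{thm:structure}.

\subsection{The subexponential algorithm}\label{sec:algo}

We need the grid theorem: a planar graph without an $r\times r$ grid minor has treewidth $O(r)$~\cite{RST}. We also need the following fact.

\begin{lemma}[{Chitnis et al.~\cite[Lemma 2.1]{CFHM}}]\label{lem:scss}
A minimal SCSS solution with $p$ terminals has a set of at most $9p$ vertices whose deletion leaves treewidth at most $2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By Theorem~\ref{thm:cleaning}, there is a $t$ such that no acyclic member of $\cD$ has a $t$-tough-pair. Let $H$ be an optimum solution; it is minimal. Contract its strong components and identify the terminals accordingly. We get a planar acyclic solution $H'$ for an acyclic $D'\in\cD$. Since paths of $H'$ lift to $H$, the solution $H'$ is minimal. In particular, it has no parallel edges.

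Call a strong component $C$ \emph{important} if it contains a terminal or has degree at least 3 in $H'$. Let $T_C$ consist of the terminals in $C$ and the vertices of $C$ incident with edges of $H'$. By Theorem~\ref{thm:structure}, the sets $T_C$ of the important components have total size $O(k)$. Minimality of $H$ makes $C$ a minimal SCSS solution for $T_C$. An unimportant component has one entering and one leaving edge. All its edges lie on one path between these two, so it is a single vertex of degree~2.

From each important $C$, delete $T_C$ and the set given by Lemma~\ref{lem:scss}. This removes $O(k)$ vertices from $H$ and leaves treewidth at most 2. An $r\times r$ grid minor of $H$ contains $\lfloor r/3\rfloor^2$ disjoint $3\times3$ grid minors. Each has treewidth 3 and so must lose a vertex. Thus $r=O(\sqrt k)$, the treewidth of $H$ is $O(\sqrt k)$, and Theorem~\ref{thm:dp} applies.
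\end{proof}

\subsection{Almost every vertex is flat}

A planar acyclic minimal solution is \emph{reduced} if every non-terminal has in-degree at least 2 and out-degree at least 2.

\begin{lemma}\label{lem:reduce}
For every planar acyclic minimal solution $H$ there is a reduced solution $R$ for the same demands with $|E(R)|-|V(R)|=|E(H)|-|V(H)|$.
\end{lemma}

\begin{proof}
Every non-terminal $v$ has an in-edge and an out-edge. If $uv$ is its only in-edge, contract $uv$ and call the new vertex $u$. Directed walks between vertices other than $v$ correspond bijectively to directed walks of the new graph, and corresponding walks use the same edges apart from $uv$. So the new graph is again a planar acyclic minimal solution. The case of a single out-edge is symmetric. Repeat as long as possible.
\end{proof}

Let $R$ be a connected component of a reduced solution, with $k$ terminals and at least two edges, and fix a plane embedding. By minimality,
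\begin{equation}\label{eq:nobypass}
\text{an edge $uv$ is the only $u\to v$ path in $R$.}
\end{equation}
As $R$ is acyclic, its underlying graph is therefore simple and triangle-free. So every face $F$ has length $|F|\ge4$.

An \emph{angle} is formed by two consecutive edges of a facial walk. It is \emph{passing} if one of them enters their common vertex and the other leaves it, and is a \emph{switch} otherwise. Let $p(v)$ count the passing angles at $v$, and let $q(F)$ count the switches of $F$. A non-terminal has $p(v)\ge2$. Every face has $q(F)\ge2$, because $q(F)$ is even and $R$ is acyclic.

A vertex is \emph{regular} if it is a non-terminal with $\deg v=4$ and $p(v)=2$. A face is \emph{regular} if $|F|=4$ and $q(F)=2$. A vertex is \emph{flat} if it and all its faces are regular.

\begin{lemma}\label{lem:flat}
The vertices of $R$ that are not flat have total degree at most $128k$.
\end{lemma}

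\begin{proof}
There are $2|E(R)|$ angles, so Euler's formula gives
\begin{align}
\sum_v(\deg v-4)+\sum_F(|F|-4)&=-8,\label{eq:euler}\\
\sum_v(p(v)-2)+\sum_F(q(F)-2)&=-4.\label{eq:index}
\end{align}
Only terminals contribute negative terms. Hence the positive terms sum to at most $4k$ in~\eqref{eq:euler} and to at most $2k$ in~\eqref{eq:index}. So there are at most $7k$ irregular vertices and faces, and their degrees and lengths sum to at most $4\cdot7k+4k=32k$. Every other vertex that is not flat has degree 4 and lies on an irregular face.
\end{proof}

A regular vertex $v$ has exactly two out-edges, and they form an angle. Call the one with this angle on its left the \emph{east} edge, and the other the \emph{north} edge. Let $\Ea(v)$ and $\No(v)$ be their heads.

\begin{lemma}\label{lem:commute}
If $v$, $\Ea(v)$ and $\No(v)$ are flat, then $\No(\Ea(v))=\Ea(\No(v))$.
\end{lemma}

\begin{proof}
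The face $F$ between the out-edges of $v$ is bounded by a 4-cycle $v,\Ea(v),z,\No(v)$. One of its two switches is at $v$. The other is at $z$, since otherwise three edges of the cycle would bypass the fourth, contrary to~\eqref{eq:nobypass}. Thus $v\to\Ea(v)\to z$ is a directed path with $F$ on its left. The angle of $F$ at $\Ea(v)$ is passing, whereas an east edge has a switch on its left at its tail. So $z=\No(\Ea(v))$. Symmetrically, $z=\Ea(\No(v))$.
\end{proof}

\subsection{Finding a tough pair}

\begin{lemma}\label{lem:grid}
Let $\ell=t+2$. If all vertices within undirected distance $2\ell+2$ of some vertex $v$ of $R$ are flat, then the demand graph $D$ has a $t$-tough-pair.
\end{lemma}

\begin{proof}
Put $g(i,j)=\Ea^i\No^j(v)$ for $0\le i,j\le\ell+1$. By Lemma~\ref{lem:commute}, for $i,j\le\ell$ the non-terminal $g(i,j)$ has exactly two out-neighbors, $g(i+1,j)$ and $g(i,j+1)$. We write $\reach$ for reachability in $R$. Since $R$ is acyclic, every directed walk in it is a path.

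For $a\in[\ell]$, choose a cover $w_a\lessdot x_a$ of $D$ for which the edge $g(0,a)g(1,a)$ is essential. \emph{Every $w_a\to x_a$ path contains the whole row $g(0,a),\dots,g(\ell+1,a)$.} Indeed, suppose that it follows the row to $g(i,a)$, where $1\le i\le\ell$, and then goes to $g(i,a+1)$. We could replace this part by $g(0,a),g(0,a+1),\dots,g(i,a+1)$ and avoid the essential edge.

It follows that for $a,i,j\in[\ell]$,
\begin{equation}\label{eq:rows}
w_a\reach g(i,j)\iff a\le j,\qquad\qquad g(i,j)\reach x_a\iff j\le a.
\end{equation}
The implications from right to left are clear. If $w_a\reach g(i,j)$ with $j<a$, then some $w_a\to x_a$ path enters $g(i,a)$ from $g(i,a-1)$. If $g(i,j)\reach x_a$ with $j>a$, then some such path leaves $g(i,a)$ towards $g(i,a+1)$. Neither path contains the row.

In the same way, the columns give covers $y_b\lessdot z_b$ for $b\in[\ell]$ with
\begin{equation}\label{eq:cols}
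y_b\reach g(i,j)\iff b\le i,\qquad\qquad g(i,j)\reach z_b\iff i\le b.
\end{equation}
Now let $2\le a,b\le\ell-1$. Each of the following relations contradicts \eqref{eq:rows} or~\eqref{eq:cols}.
\begin{itemize}
\item If $w_a\le y_b$, then $w_a\reach g(b,1)$. This also excludes $x_a\le y_b$.
\item If $x_a\le z_b$, then $g(\ell,a)\reach z_b$.
\item If $x_a\le w_b$, then $y_\ell\reach g(\ell,a)\reach x_a\reach w_b\reach g(1,b)$.
\end{itemize}
The same holds with rows and columns exchanged. Finally, \eqref{eq:rows} and~\eqref{eq:cols} show that each of the sequences $(w_a)$, $(x_a)$, $(y_b)$, $(z_b)$ has distinct terms. So the covers with indices $2,\dots,\ell-1$ form a $t$-tough-pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Reduce $H$ by Lemma~\ref{lem:reduce}, and consider a component with $k'$ terminals and at least two edges. By Lemma~\ref{lem:grid}, each of its vertices is within distance $2t+6$ of a vertex that is not flat. Flat vertices have degree 4, so by Lemma~\ref{lem:flat} the component has $O(9^tk')$ edges. A component with one edge consists of two terminals. Summing over the components gives $|E(H)|-|V(H)|\le c_0k$, where $c_0$ depends only on $t$. Therefore, in $H$,
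\[
\sum_{v\in T}\deg v+\sum_{v\notin T}(\deg v-2)\le 2c_0k+2k.
\]
All terms are nonnegative, and $\deg v\le3(\deg v-2)$ when $\deg v\ge3$. So $c=6(c_0+1)$ works.
\end{proof}

\section{Cleaning: from tough pairs to hard patterns}\label{sec:cleaning}

We now prove Theorem~\ref{thm:cleaning}. Fix a closed class $\cD$. We say that $\cD$ has \emph{large} structures of some kind if they occur with unbounded size in acyclic members of $\cD$. All structures below can be shrunk, by discarding elements or by identifying vertices. So unbounded sizes give all sizes, and if one of finitely many outcomes occurs for each size, then one outcome occurs for all sizes.

\begin{lemma}\label{lem:extend}
Let $P$ and $K$ be finite posets, where $K$ has a least and a greatest element. Let $S_1,\dots,S_m\subseteq P$ be such that elements of different sets are incomparable. Suppose that $\varphi$ maps each $S_p$ monotonically into a subposet $L_p$ of $K$ that is a lattice. Then $\varphi$ extends to a monotone map $P\to K$.
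\end{lemma}

\begin{proof}
For $v\in P$, consider the elements $u\le v$ of $\bigcup_pS_p$. If there are none, send $v$ to the least element. If they all lie in one $S_p$, send $v$ to the join of their values in $L_p$. Otherwise send $v$ to the greatest element. This map is monotone and agrees with $\varphi$.
\end{proof}

\subsection{Bicliques and matchings}

An \emph{$n$-biclique} consists of sets $A,B$ of size $n$ with $a\lessdot b$ for all $a\in A$ and $b\in B$. An \emph{$n$-matching} consists of $n$ pairs $u_p<v_p$ with $u_p\not\le v_q$ for $p\ne q$. Elements of different pairs of a matching are incomparable.

\begin{lemma}\label{lem:biclique}
If $\cD$ has large bicliques or large matchings, then it contains one of $\cC_1,\dots,\cC_4$.
\end{lemma}

\begin{proof}
Let $K$ be the $t$-hard-biclique-pattern with both source and sink. Given a matching with $|E(K)|$ pairs, map its pairs onto the edges of $K$ and extend by Lemma~\ref{lem:extend}. The image is transitively equivalent to $K$.

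Now take a $2t$-biclique $(A,B)$. Both $A$ and $B$ are antichains. Among the vertices outside $A\cup B$, identify those above no element of $A$ into a vertex $s$, and the others into a vertex $s'$. Either vertex may be absent. No edge enters $s$. No edge leaves $s'$, since all pairs $a<b$ are covers.

If $s$ has at least $t$ out-neighbors in $A$, merge $A$ into $t$ vertices, each containing one of them. Otherwise merge $s$, its out-neighbors in $A$, and one more vertex of $A$ into a new vertex of $A$, and then merge $A$ down to $t$ vertices. Treat $s'$ and $B$ symmetrically. The result is a $t$-hard-biclique-pattern together with edges implied by transitivity.
\end{proof}

\subsection{Ordering a tough pair}

\begin{lemma}\label{lem:order}
If $\cD$ has large tough pairs, then it has large bicliques, large matchings, or large ordered tough pairs.
\end{lemma}

\begin{proof}
Let $a_i\lessdot b_i$ be the covers of $E_1$. Color each pair $i<j$ by the truth values of $a_i\le b_j$ and $a_j\le b_i$, and pass to a large homogeneous set by Ramsey's theorem. If one of the two statements is false, we have a ladder, possibly after reversing the order. If this happens for both $E_1$ and $E_2$, we are done.

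So assume that $a_i<b_j$ for all $i,j$. As $a_i\lessdot b_i$, the $a_i$ form an antichain, and so do the $b_i$. By Ramsey's theorem, we may assume that either all or none of the pairs $a_i<b_j$ with $i<j$ are covers. In the first case, the first half of the $a_i$ and the second half of the $b_j$ form a biclique. In the second case, choose $m_{ij}$ with $a_i<m_{ij}<b_j$ for all $i<j$. The antichain property gives $m_{ij}\not\le a_l$ and $b_l\not\le m_{ij}$ for every $l$.

Color each triple $i<j<l$ by the truth values of
\[
(1)\ a_i\le m_{jl},\qquad(2)\ m_{jl}\le b_i,\qquad(3)\ a_l\le m_{ij},\qquad(4)\ m_{ij}\le b_l,
\]
and pass to a homogeneous set, renumbered as $[4n]$. Since $a_i\lessdot b_i$, statements (1) and (2) are not both true. Likewise, (3) and (4) are not both true. For $p\in[2n]$ put
\[
a'_p=a_{2p-1},\qquad m_p=m_{2p-1,2p},\qquad b'_p=b_{2p}.
\]
If (1) and (3) are false, the pairs $a'_p<m_p$ form a matching. If (2) and (4) are false, the pairs $m_p<b'_p$ form a matching. Otherwise exactly (1) and (4) hold, or exactly (2) and (3) hold. After possibly reversing the order of the indices $p$, this means that
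\[
a'_q\le m_p\iff q\le p,\qquad\qquad m_p\le b'_q\iff p\le q.
\]
Hence $(m_p<b'_p)_{p\le n}$ and $(a'_q<m_q)_{q>n}$ are ladders. For $p\le n<q$, the tails $m_p,a'_q$ are incomparable, and so are the heads $b'_p,m_q$. This is an ordered $n$-tough-pair.
\end{proof}

\subsection{From ordered tough pairs to frames}

An \emph{$n$-frame} is a digraph on $F_n$ that contains all rungs and whose edges are all increasing. Given monotone surjections $\alpha,\beta\colon\{0,\dots,N+1\}\to\{0,\dots,n+1\}$, the map $(i,j)\mapsto(\alpha(i),\beta(j))$ is called a \emph{coarsening}. Identifying vertices along it turns an $N$-frame into an $n$-frame. It maps each $\bar S$ onto $\bar S$, and the preimage of a side $S$ is contained in $S$.

From now on let $N=n(n+1)$, and split $[N]$ into consecutive intervals $I_0,\dots,I_n$ of length $n$. To \emph{zoom to $I_p$} in a coordinate means to use the monotone surjection that maps $I_p$ onto $[n]$.

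\begin{lemma}\label{lem:toframe}
If $\cD$ has large ordered tough pairs, then it contains frames of all orders.
\end{lemma}

\begin{proof}
Take $D\in\cD$ with an ordered $N$-tough-pair, where $n\ge3$. Extend~\eqref{eq:pos} to a monotone map $\varphi\colon D\to\{0,\dots,N+1\}^2$ by taking joins, as in Lemma~\ref{lem:extend}. If $\varphi(v)=(i,j)\in[N]^2$, then no $x$ or $z$ is below $v$, and so $w_j<v$ and $y_i<v$.

We find a monotone map $D\to F_n$ whose image contains the rungs with indices $1,\dots,n$. If some box $I_p\times I_q$ contains no value of $\varphi$, follow $\varphi$ by the zoom to this box.

Otherwise, for each $p\in[n]$ choose $v$ with $\varphi(v)=(i,j)\in I_0\times I_p$, and take the pair $w_j<v$. The coordinates show that these $n$ pairs form a ladder. The boxes $I_p\times I_0$ give a second ladder, with pairs of the form $y_i<v$. Elements of different ladders are incomparable, because their values under $\varphi$ are. Map the first ladder to $W\cup X$ and the second to $Y\cup Z$, as in~\eqref{eq:pos}. Both sets are lattices, so Lemma~\ref{lem:extend} extends this to a monotone map $D\to F_n$.

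In either case, finish by merging $0$ with $1$ and $n$ with $n+1$ in both coordinates. This supplies the rungs between corners, so the image is an $(n-2)$-frame.
\end{proof}

\subsection{Cleaning the frame}

An edge of a frame is \emph{transversal} if it goes from $\bar W$ to $\bar X$ or from $\bar Y$ to $\bar Z$. All other edges are \emph{lateral}. Coarsenings map transversal edges to transversal edges. A lateral edge goes from $W$ to $Z$, or from $Y$ to $X$, or lies within some $\bar S$ and has an end in $S$. For each side $S$, consider three dichotomies.
\begin{enumerate}[label=(D\arabic*)]
\item The frame contains the increasing path through $\bar S$, or it has no edge inside $S$.
\item Every vertex of $S$ is reachable from $S^-$, or no lateral edge has its head in $S$.
\item Every vertex of $S$ reaches $S^+$, or no lateral edge has its tail in $S$.
\end{enumerate}
Each of the six alternatives is preserved by every coarsening.

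\begin{lemma}\label{lem:dich}
If $\cD$ contains frames of all orders, then one can fix an alternative in each of the twelve dichotomies so that $\cD$ contains frames of all orders satisfying these alternatives.
\end{lemma}

\begin{proof}
We treat the dichotomies one at a time, starting with (D1) for all sides. It suffices to coarsen an $N$-frame that satisfies the alternatives fixed so far to an $n$-frame that satisfies the next dichotomy. By symmetry, let $S\in\{W,X\}$. We view $I_0,\dots,I_n$ as subsets of $S$.

(D1) If some $I_p$ contains no edge, zoom to it. Otherwise choose an edge inside each $I_p$, and let $\beta$ step from $p$ to $p+1$ between its ends. These $n+1$ edges become the path through $\bar S$.

(D2) If $\bar S$ carries the path, there is nothing to do. So assume that there is no edge inside $S$. If $S=W$, let $K=\{W^-\}$. If $S=X$, let $K$ consist of the last $n+1$ vertices of $\bar Y$, which include $X^-$.

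Suppose first that every $I_p$ receives an edge from $K$. Let $\beta$ send $I_p$ to $p$, and choose $\alpha$ so that $K$ is sent to $S^-$; this is possible as $N\ge2n$. Then $S^-$ has an edge to every vertex of $S$.

Otherwise let $\beta$ zoom to an $I_p$ that receives no edge from $K$. If $S=W$, then no edge enters the new $W$. If $S=X$, all edges entering $I_p$ start in $\bar W\cup(\bar Y\setminus K)$. Let $\alpha$ send $0,\dots,N-n$ to $0$. Then all these edges become transversal.

(D3) This is (D2) after reversing all edges and rotating the square by $180^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cleaning}]
Assume that $\cD$ contains none of $\cC_1,\dots,\cC_4$. By Lemma~\ref{lem:biclique}, it has neither large bicliques nor large matchings. Lemmas~\ref{lem:order}, \ref{lem:toframe} and~\ref{lem:dich} give frames of all orders that satisfy fixed alternatives.

Suppose that the second alternative of (D1) was fixed for both $W$ and $X$. A path from $W$ to $X$ stays in $W\cup X$, so it is a single edge. Hence all relations between $W$ and $X$ are covers. Color each pair $i<j$ by whether $(0,i)$ has an edge to $(n+1,j)$. Ramsey's theorem gives a large biclique or a large matching, a contradiction. So the path was fixed for at least one of $W,X$, and likewise for at least one of $Y,Z$.

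Take the hard-frame-pattern prescribed by the first alternatives that were fixed: the path for (D1), and on the other sides the stars for (D2) and (D3). Each of its edges is implied by the frame. Conversely, each edge of the frame is implied by the pattern:
\begin{itemize}
\item A transversal edge is implied by a rung and the path on one of the two sides concerned.
\item A lateral edge within $\bar S$ rules out the second alternative of the corresponding dichotomy.
\item An edge from $W$ to $Z$ rules out the second alternatives of (D3) for $W$ and (D2) for $Z$. So it is implied by a path through $W^+=Z^-$. Edges from $Y$ to $X$ are symmetric.
\end{itemize}
Thus $\cD$ contains the patterns of one type for all $n$.
\end{proof}

\subsection{Comparison with the original list}\label{sec:lists}

This subsection is not needed for Theorem~\ref{thm:main}. A \emph{$t$-hard-matching-pattern} of~\cite{GKMS} has four sets $W,X,Y,Z$ of size $t$, the edges $w_ix_i$ and $y_iz_i$, and any combination of the following:
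\begin{itemize}
\item the path in index order through any of the four sets;
\item the edge $w_tz_1$ if $W$ and $Z$ carry paths, and the edge $y_tx_1$ if $Y$ and $X$ do;
\item a source whose out-neighborhood, and a sink whose in-neighborhood, is one of $W$, $X$, $Y$, $Z$, $W\cup Y$, $W\cup Z$, $X\cup Y$, $X\cup Z$;
\item a vertex $r_{WZ}$ with in-neighborhood $W$ and out-neighborhood $Z$, and a vertex $r_{YX}$ with in-neighborhood $Y$ and out-neighborhood $X$.
\end{itemize}
The \emph{original list} consists of $\cC_1,\dots,\cC_4$ and one class for each of these types. The \emph{amended list} also allows any of the edges from the source to $r_{WZ}$, $r_{YX}$ or the sink, and from $r_{WZ}$ or $r_{YX}$ to the sink.

\begin{proposition}\label{prop:lists}
\begin{enumerate}[label=(\alph*)]
\item A closed class contains one of $\cC_1,\dots,\cC_{85}$ if and only if it contains a class of the amended list.
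\item Some closed class contains $\cA_5$ and one of $\cC_5,\dots,\cC_{85}$, but no class of the original list.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) An amended matching pattern maps monotonically and injectively into $F_t$: use~\eqref{eq:pos}, and send the source, the sink, $r_{WZ}$ and $r_{YX}$ to $W^-$, $X^+$, $W^+$ and $Y^+$. So its two matchings form a $t$-tough-pair, and Theorem~\ref{thm:cleaning} applies.

Conversely, take a hard-frame-pattern, and put $s=W^-$, $s'=X^+$ and $r=W^+$. If $W$ does not reach $r$, the only edge entering $r$ comes from $s$, and we merge $r$ into $s$. If $W$ reaches $r$ but $r$ does not reach $Z$, the only edge leaving $r$ goes to $s'$, and we merge $r$ into $s'$. Otherwise $r$ becomes $r_{WZ}$. Treat $Y^+$ likewise. Because of the two compulsory paths, $s$ reaches all of $X\cup Z$, and all of $W\cup Y$ reaches $s'$. Moreover, $s$ reaches all or none of each of $W,Y$, and $s'$ is reached from all or none of each of $X,Z$. So the result is transitively equivalent to an amended pattern with source $s$ and sink $s'$.

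(b) Take the frame type with paths on $\bar X$ and $\bar Z$ and with only the stars $W\to W^+$ and $Y\to Y^+$. Let $\cD_0$ be the smallest closed class containing it. Merging everything outside $X$ gives a strongly connected digraph, so $\cA_5\subseteq\cD_0$. Every acyclic member of $\cD_0$ has the following property.
\begin{quote}
There are chains $K_1,K_2$ with a common lower bound such that, for each cover $u\lessdot v$, some $K_i$ contains $v$, and either $u\in K_i$ or $u$ is a lower bound of $K_1$ or of $K_2$.
\end{quote}
Indeed, the edges of the frame satisfy this with $K_1=\bar X$ and $K_2=\bar Z$. A member of $\cD_0$ is transitively equivalent to an image of the frame, and each of its covers is the image of an edge.

We show that the original patterns with $t\ge3$ lack this property. In a biclique pattern, two chains cannot cover $B$. In a matching pattern, $X$ and $Z$ are incomparable, so we may assume $X\subseteq K_1\setminus K_2$ and $Z\subseteq K_2\setminus K_1$. The vertices $w_2,w_3$ are incomparable with $x_1$, so both must be lower bounds of $K_2$. If both had in-edges, both would lie in $K_2$ and be its least element, which is impossible. Hence $W$ carries no path and is not adjacent to the source. Since $w_2\le z_1$, the vertex $r_{WZ}$ is present. It is incomparable with $x_1$, so it lies in $K_2$. Thus every lower bound of $K_2$ lies in $W\cup\{r_{WZ}\}$. Symmetrically, every lower bound of $K_1$ lies in $Y\cup\{r_{YX}\}$, and there is no common lower bound.
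\end{proof}

By (a), Theorem~\ref{thm:main} holds with the amended list, and (vi) holds for every class of the original list. Our proof of (iv) uses only that $\cD$ contains some $\cA_i$, so it does not depend on the list. With the unamended list, (iii) would apply to $\cD_0$ and, together with (vi), refute the ETH.

\section{Lower bounds}

We reduce from \textsc{Grid Tiling}. Given nonempty sets $S_{i,j}\subseteq[n]^2$ for $i,j\in[k]$, the task is to find $a_1,\dots,a_k$ and $b_1,\dots,b_k$ with $(a_i,b_j)\in S_{i,j}$ for all $i,j$. Under the ETH it has no $f(k)n^{o(k)}$ algorithm~\cite[Theorem~14.28]{book}.

We use nonnegative integer weights of polynomial size. To remove them from a graph with $m$ edges, replace each edge of weight $w$ by a path of length $(m+1)w+1$, and the budget $B$ by $(m+1)B+m$.

\subsection{Stars}

\begin{lemma}\label{lem:star}
A closed class whose members have unboundedly many edges contains all out-stars, all in-stars, or all directed cycles.
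\end{lemma}

\begin{proof}
Take a member with at least $15t$ non-isolated vertices. Each of them picks an in-neighbor if it has one, and an out-neighbor if it has one. Every subgraph of the graph of picked pairs has average degree at most 4. So there are $3t$ non-isolated vertices none of which picked another. Among them, $t$ have only in-edges, or $t$ have only out-edges, or $t$ have both. Keep these $t$ vertices and merge all the others into one. We obtain an out-star, an in-star, or a strongly connected digraph on $t+1$ vertices, and the last is transitively equivalent to a cycle. One outcome occurs for infinitely many $t$, and hence for all $t$.
\end{proof}

\subsection{The mesh}

For $R\subseteq[p]\times[q]$, the \emph{mesh} $M(R)$ is the following plane digraph. Each point $(a,b)\in[p]\times[q]$ is represented by an edge, its \emph{core}. Two \emph{exits} leave the head of the core. The east exit goes to the tail of the core of $(a+1,b)$, and the north exit to the tail of the core of $(a,b+1)$. If that point does not exist, the exit ends at a new vertex. \emph{Column} $a$ is the path formed by the cores and north exits of the points $(a,\cdot)$. \emph{Rows} are defined likewise with east exits.

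If $(a,b)\in R$, the core has weight 1 and both exits have weight 0. Otherwise the core has weight 0 and both exits have weight 1. Thus
\begin{quote}
passing through a point costs 1, while using its core and both exits costs 1 if the point is in $R$, and 2 if it is not.
\end{quote}

\subsection{Diamonds}\label{sec:diamonds}

Let $\Delta=p+q+1$ and $\omega=\Delta(p+2)+p+q$. The \emph{fork} for $R$ consists of $M(R)$ and three groups of \emph{ports}, each port attached by one \emph{port edge}:
\begin{itemize}
\item $u_a$, with an edge of weight $\Delta(p+1-a)+a$ to the start of column $a$;
\item $v_a$, with an edge of weight $\Delta a$ from the end of column $a$;
\item $o_b$, with an edge of weight $\Delta$ from the end of row $b$.
\end{itemize}
An edge set is \emph{connecting} if it contains a path from a $u$-port to a $v$-port and a path from a $u$-port to an $o$-port.

\begin{lemma}\label{lem:fork}
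For each $(a,b)\in R$ there is an edge set of weight $\omega$ with paths from $u_a$ to $v_a$ and to $o_b$. Conversely, a connecting set of weight at most $\omega$ has weight exactly $\omega$, and its port edges are exactly those of $u_a,v_a,o_b$ for some $(a,b)\in R$.
\end{lemma}

\begin{proof}
For the first claim, take the three port edges, column $a$, and the part of row $b$ east of it.

Now take a connecting set of weight at most $\omega<\Delta(p+3)$. It has a path from some $u_a$ to some $v_{a'}$, where necessarily $a'\ge a$, and it has the port edge of some $o_b$. These three port edges weigh $\Delta(p+2+a'-a)+a$. Every port edge weighs at least $\Delta$, so $a'=a$ and there is no further port edge.

Hence the set contains column $a$, of weight $q$. The path to $o_b$ starts at $u_a$ and leaves the column by the east exit of some point $(a,b')$ with $b'\le b$. It then passes through $(p-a)+(b-b')$ more points. The total weight is at least $\omega+(b-b')$, plus 1 if $(a,b')\notin R$. So $b'=b$, $(a,b)\in R$, and the weight is exactly $\omega$.
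\end{proof}

Since $R$ is arbitrary, we may label the rows and columns in any order and define $R$ on the labels. A \emph{join} is obtained from a fork whose relation is equality on $[n]$, by reversing all edges and merging the $u$-ports into one terminal. By Lemma~\ref{lem:fork}, reaching this terminal from both groups of ports costs at least the join's $\omega$. This cost can be attained with any label, and it forces the same label in both groups.

\begin{theorem}
Under the ETH, \textsc{Planar $\cA_i$-SN} has no $f(k)n^{o(\sqrt k)}$ algorithm for $i\in[4]$.
\end{theorem}

\begin{proof}
Take a \textsc{Grid Tiling} instance with $k\ge2$. We draw $k$ vertical \emph{towers} side by side, between a root $\rho_1$ at the bottom and a root $\rho_2$ at the top. Odd towers run upwards from $\rho_1$, and even towers run downwards from $\rho_2$. Tower $i$ consists of the cells $(i,1),\dots,(i,k)$, from bottom to top.

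\emph{Cells.} Cell $(i,j)$ has a fork with its $o$-ports on the left if $i>1$, and a fork with its $o$-ports on the right if $i<k$. The columns of each fork run in the direction of the tower. They are labeled from left to right by the elements of $S_{i,j}$ in lexicographic order. The rows are labeled by $[n]$, and the relation is $\{((a,b),b):(a,b)\in S_{i,j}\}$. If the cell has two forks, each $v$-port of the first is identified with the equally labeled $u$-port of the second.

\emph{Towers.} Between consecutive cells, for each $a$, merge all the facing ports whose label has first coordinate $a$. The lexicographic order keeps this planar. Merge the first $u$-ports of the tower with its root, and merge its last $v$-ports into a terminal $\tau_i$. Add an edge of weight 0 from the other root to $\tau_i$.

\emph{Joins.} Between the cells $(i,j)$ and $(i+1,j)$ place a join. Identify its two groups of ports with the $o$-ports facing them, in the order given by the drawing. The ports of the join inherit these labels.

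The graph is planar. The demands go from both roots to the $k$ terminals $\tau_i$ and to the $k(k-1)$ terminals of the joins. This is a pure out-diamond on $k^2+2$ vertices. The budget is the sum of the values $\omega$ over all forks and joins.

Given a solution of \textsc{Grid Tiling}, use column $(a_i,b_j)$ and row $b_j$ in the forks of cell $(i,j)$. Use label $b_j$ in the joins at height $j$, and add the edges of weight 0 from the roots. This meets all demands within the budget.

Conversely, take a solution within the budget. A tower can be entered only from its root, and left only into its $\tau_i$ or a join. A join cannot be left. So the path from the root of tower $i$ to $\tau_i$ traverses all its forks, and each join terminal is reached through both adjacent towers. Thus the solution is connecting in every gadget, and by Lemma~\ref{lem:fork} it has weight exactly $\omega$ in each. Every fork therefore selects one column label. The path to $\tau_i$ shows that the forks of cell $(i,j)$ select the same label $(a_{i,j},b_{i,j})\in S_{i,j}$, and that $a_{i,j}$ does not depend on $j$. The joins show that $b_{i,j}$ does not depend on $i$. This solves \textsc{Grid Tiling}.

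Both roots lie on the outer face. For flawed out-diamonds, add a new terminal there with edges of weight 0 to both roots. For in-diamonds, reverse all edges.
\end{proof}

\subsection{Hard patterns}\label{sec:hard}

Given a \textsc{Grid Tiling} instance, divide $[kn]^2$ into $k\times k$ blocks of size $n\times n$. Let $R$ contain a copy of $S_{i,j}$ in block $(i,j)$. Put $\Delta=2k^2n$. The \emph{main gadget} $\Gamma$ consists of $M(R)$ and vertices $w_j,x_j,y_i,z_i$ for $i,j\in[k]$.

For the $b$-th row through the blocks $(\cdot,j)$, add an edge of weight $\Delta(n+1-b)$ from $w_j$ to its start, and an edge of weight $\Delta b$ from its end to $x_j$. Attach $y_i$ and $z_i$ to the columns through the blocks $(i,\cdot)$ in the same way. Put
\[
\Omega=2k\Delta(n+1)+2k^2n-k^2.
\]

\begin{lemma}\label{lem:gamma}
The \textsc{Grid Tiling} instance has a solution if and only if $\Gamma$ has a subgraph of weight at most $\Omega$ with a $w_j\to x_j$ path and a $y_i\to z_i$ path for all $i,j$. In any such subgraph, the paths are rows and columns of the mesh, extended by their attaching edges.
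\end{lemma}

\begin{proof}
A $w_j\to x_j$ path enters the mesh in some row $b$ of its blocks and leaves in some row $b'\ge b$. It pays $\Delta(n+1+b'-b)$ for its two attaching edges. The same holds for columns, and the $2k$ paths have distinct attaching edges. Since $\Omega<2k\Delta(n+1)+\Delta$, all the paths are straight. A choice of $k$ such rows and $k$ such columns covers $2k^2n-k^2$ points. Its weight is therefore $\Omega$ plus the number of its crossing points outside $R$.
\end{proof}

\begin{theorem}
Under the ETH, \textsc{Planar $\cC_i$-SN} has no $f(k)n^{o(k)}$ algorithm for $i\in[85]$.
\end{theorem}

\begin{proof}
In both constructions there are $O(k)$ terminals, all edges outside $\Gamma$ have weight 0, and the budget is $\Omega$.

\emph{Frames.} Identify $w_j,x_j,y_i,z_i$ with points of $F_k$ by~\eqref{eq:pos}. Add the four corners, and draw the four increasing paths through $\bar W,\bar X,\bar Y,\bar Z$ around $\Gamma$. The demand graph is the $k$-hard-frame-pattern of the given type. These paths and a subgraph as in Lemma~\ref{lem:gamma} satisfy all demands.

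Conversely, give each mesh vertex the coordinates $(i,j)$ of its block. No edge decreases a coordinate. So a $w_j\to x_j$ path keeps second coordinate $j$, and it uses none of the added edges. The same holds for $y_i\to z_i$ paths, and Lemma~\ref{lem:gamma} applies.

\emph{Bicliques.} Let $m=2k+1$. Take the points $(i,j)\in\mathbb Z^2$ with $1\le i+j\le m$, with unit edges directed east and north, modulo translation by $(m,-m)$. This digraph is drawn on a cylinder. Let $A$ be the $m$ vertices with $i+j=1$, and let $B$ be the $m$ vertices with $i+j=m$. They lie on the two boundary circles.

A path from $A$ to $B$ has $m-1$ steps. The $m$ possible numbers of east steps lead to $m$ different vertices. Hence every vertex of $A$ reaches every vertex of $B$. Moreover, a straight path from $A$ to $B$ is the only path between its ends.

The square $[k]^2$ is embedded in the cylinder, disjoint from $A\cup B$. Replace it by $\Gamma$. The edges that entered and left its row $j$ now end at $w_j$ and start at $x_j$, and similarly for columns. If the type requires a source or a sink, place it inside the corresponding boundary circle and join it to $A$ or $B$. The graph is planar, and the demand graph is the $m$-hard-biclique-pattern on $A,B$.

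In a subgraph as in Lemma~\ref{lem:gamma}, each selected row shares a core with each selected column. So it can simulate every path through the square, and with the edges of weight 0 it satisfies all demands.

Conversely, consider the demand between the ends of the straight path through row $j$ of the square. Collapse each block of $\Gamma$ to its point of the square, and send $w_j,x_j,y_i,z_i$ to $(1,j),(k,j),(i,1),(i,k)$. A path serving this demand becomes a path of the cylinder, and hence the straight one. So it enters $\Gamma$ once, at $w_j$, and leaves at $x_j$. The same holds for the columns, and Lemma~\ref{lem:gamma} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BB}
B.~Banaschewski and G.~Bruns.
Categorical characterization of the MacNeille completion.
\emph{Arch. Math.} 18, 1967.

\bibitem{CFHM}
R.~Chitnis, A.~E. Feldmann, M.~Hajiaghayi and D.~Marx.
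Tight bounds for planar strongly connected Steiner subgraph with fixed number of terminals (and extensions).
\emph{SIAM J. Comput.} 49, 2020. arXiv:1911.13161.

\bibitem{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{EKPS}
E.~Eiben, D.~Knop, F.~Panolan and O.~Such\'y.
Complexity of the Steiner network problem with respect to the number of terminals.
STACS 2019. arXiv:1802.08189.

\bibitem{FM}
A.~E. Feldmann and D.~Marx.
The complexity landscape of fixed-parameter directed Steiner network problems.
ICALP 2016. Full version: arXiv:1707.06808.

\bibitem{GKMS}
E.~Galby, S.~Kisfaludi-Bak, D.~Marx and R.~Sharma.
Subexponential parameterized directed Steiner network problems on planar graphs: a complete classification.
arXiv:2208.06015, August 2022.

\bibitem{GKMSconf}
E.~Galby, S.~Kisfaludi-Bak, D.~Marx and R.~Sharma.
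Conference version of~\cite{GKMS}.
ICALP 2024, LIPIcs 297, 67:1--67:19.

\bibitem{Glass}
L.~Glass.
A combinatorial analog of the Poincar\'e index theorem.
\emph{J. Combin. Theory Ser. B} 15, 1973.

\bibitem{JRST}
T.~Johnson, N.~Robertson, P.~D. Seymour and R.~Thomas.
Directed tree-width.
\emph{J. Combin. Theory Ser. B} 82, 2001.

\bibitem{MPP}
D.~Marx, M.~Pilipczuk and M.~Pilipczuk.
On subexponential parameterized algorithms for Steiner tree and directed subset TSP on planar graphs.
FOCS 2018.

\bibitem{RST}
N.~Robertson, P.~D. Seymour and R.~Thomas.
Quickly excluding a planar graph.
\emph{J. Combin. Theory Ser. B} 62, 1994.

\end{thebibliography}

\end{document}
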